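# On dRGT massive gravity with general degenerate reference metrics: equations of motion and the Birkhoff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $(n+2)$-dimensional dRGT massive gravity with a degenerate reference metric $f$, the Birkhoff theorem is known when $f$ has rank $n$ and shares the symmetry of the spacetime. We remove both assumptions for positive semidefinite $f$. We first show that the action has a first variation when the kernel of $f$ is not null, and generically has none when it is null. For couplings that obey the null energy condition, we prove that the physical metric determines $f$, up to an ambiguity for a pure determinant potential. Solutions with the symmetry of an $n$-dimensional maximally symmetric space then exist only in ranks $1$, $n$ and $n+1$. In rank $n$ they are of Schwarzschild or Nariai–Bertotti–Robinson type. For $f$ built from Stückelberg fields, the rank-$n$ statement extends to all couplings exactly when the orbits are even-dimensional spheres. In ranks $1$ and $n+1$ the Birkhoff theorem fails, and we find the general solution, which contains two free functions. Under the energy condition, the known solutions are the only symmetric ones with a non-expanding horizon, whatever the rank.

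## 1 Introduction

Fierz and Pauli [1] gave the graviton a mass at the linear level. Generic nonlinear completions of their theory contain the Boulware–Deser ghost [2], which is absent in the theory of de Rham, Gabadadze and Tolley (dRGT) [3, 4]. The dRGT potential depends on a fixed reference metric $f_{ab}$ through the square root tensor $\gamma=\sqrt{g^{-1}f}$.

Degenerate reference metrics were introduced in holography to describe momentum relaxation [5], and their black holes have been widely studied [6]. In the Stückelberg language they correspond to having fewer scalar fields than spacetime dimensions [7].

The usual variation of the action needs $\gamma^{-1}$. Cao, Peng and Zhang [8] replaced it by a generalized Moore–Penrose inverse, and proposed a translation of $\gamma$ for the cases where that inverse does not exist. They then proved a Birkhoff theorem for metrics $h_{AB}dy^Ady^B+r^2q_{ij}dz^idz^j$, with $q$ maximally symmetric of dimension $n$, and with the choice $f=r_0^2q$. The four-dimensional case was revisited in [9]. Static spherical metrics with $f=a(r)^2q$ were treated in [10].

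In all of these Birkhoff results $f$ is assumed to have rank $n$ and to be invariant under the symmetry of $g$. The second assumption is a real restriction, because in bimetric theory the two metrics can have different isometries [11]. Birkhoff's theorem itself also fails in that theory [12].

In this paper we obtain the following results.

1. We give a necessary and sufficient condition for the first variation to exist, for the class of square roots that includes the principal one (Theorem 1). This confirms the use of the translated tensor in [8] for Segre type $[21\cdots1]$. It also shows that, contrary to [8], type $[31\cdots1]$ with a vanishing triple eigenvalue generically has no equations of motion.
2. For $f\ge0$ and couplings of one sign, $g$ determines $f$, apart from one harmless exception (Theorem 2).
3. The Birkhoff theorem holds with no symmetry assumption on $f$. It holds for all couplings if the orbits are even-dimensional spheres, and this condition is sharp (Theorem 3).
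4. In the remaining ranks we find the general symmetric solution (Theorem 4). A uniqueness theorem for black holes in all ranks follows.

Two ideas come from earlier work. The first is to vary the eigenvalues of $\gamma$ rather than $\gamma$ itself, following Golovnev and Smirnov [13]. The second is the use of area–radius coordinates, due to Ori [14]. In four-dimensional spherical symmetry with $f\ge0$, the dynamical family of Theorem 4 lies in the class of elastic-matter metrics integrated by Giambò, Giannoni, Magli and Piccione [15]. What we add there is that these metrics are the general dynamical vacuum solution of the massive theory, in every dimension and for every curvature of $q$.

Section 2 fixes the notation and section 3 derives the equations of motion. Section 4 treats the energy condition and the inheritance of symmetry. Section 5 contains the Birkhoff theorem and section 6 treats the other ranks. One proposition is proved in the Appendix.

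## 2 Equations of motion with non-degenerate reference metrics

In $d=n+2\ge4$ dimensions the vacuum action is

$$
I=\frac1{2\kappa^2}\int d^dx\sqrt{-g}\,\big(R+2W\big),\qquad 
W=\frac{m^2}{2}\sum_{k=0}^d c_k\,\mathcal U_k=\sum_{k=0}^d w_k\,e_k(\gamma). \tag{1}
$$

Here $e_k$ is the $k$-th elementary symmetric polynomial of the eigenvalues, $\mathcal U_k=k!\,e_k$, and $w_k=m^2k!\,c_k/2$. The tensor $\gamma$ is real and symmetric, and $\gamma^2=A:=g^{-1}f$. For any matrix $\beta$ we define

$$
S(\beta)=\sum_{k\ge1}w_k\sum_{j=1}^k(-1)^{j-1}e_{k-j}(\beta)\,\beta^j,\qquad 
Q(\beta)=\sum_{k\ge1}w_k\,e_{k-1}(\beta). \tag{2}
$$

If $\beta$ is diagonal with entries $\lambda_i$, then $S$ is diagonal with entries $s_i=\lambda_i\,\partial W/\partial\lambda_i$.

Let $\varphi$ be holomorphic near the spectrum of $A$. Since $f$ is fixed,

$$
\delta\,\mathrm{Tr}\,\varphi(A)=\mathrm{Tr}\big(\varphi'(A)\,\delta A\big)=\big[A\varphi'(A)\big]_{ab}\,\delta g^{ab}. \tag{3}
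$$

Suppose that near each eigenvalue of $A$ the function $\rho(z)$ is either a branch of $\sqrt z$ or identically zero, and put $\beta=\rho(A)$. Then $z(\rho^j)'=j\rho^j/2$, so $\delta\,\mathrm{Tr}\beta^j=\frac j2(\beta^j)_{ab}\delta g^{ab}$. Newton's identities give

$$
\delta W(\beta)=\tfrac12S(\beta)_{ab}\,\delta g^{ab}. \tag{4}
$$

We call $\gamma$ *regular* if no two of its nonzero eigenvalues add up to zero. The principal root is regular. This restriction is already needed for non-degenerate $f$ [13, 16]. In that case a regular root has the form $\rho(A)$, and (4) gives the usual equations $G_{ab}=Wg_{ab}-S(\gamma)_{ab}$.

## 3 Equations of motion with degenerate reference metrics

From now on $f$ has constant rank $p$, with $1\le p\le d-1$.

### 3.1 The core of the square root tensor

The tangent space is an orthogonal sum $V_0\oplus V_1$, where $V_0$ is the generalized null space of $\gamma$ and $V_1$ is the sum of its other generalized eigenspaces. Accordingly $\gamma=\gamma_0+\bar\gamma$, where $\gamma_0$ is nilpotent and acts on $V_0$, while the *core* $\bar\gamma$ is invertible on $V_1$ and vanishes on $V_0$.

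In Lorentzian signature a symmetric tensor has at most one nontrivial Jordan block, of size two or three [17]. Hence

$$
(\gamma_0)_{ab}=0,\qquad \pm\ell_a\ell_b,\qquad\text{or}\qquad \ell_ax_b+x_a\ell_b, \tag{5}
$$

where $\ell$ is null and $x$ is a unit spacelike vector orthogonal to $\ell$.

In the first two cases $\gamma_0^2=0$. Then $\ker f=V_0$ is not null, and $\bar\gamma$ has rank $p$. In the third case $(\gamma_0^2)_{ab}=\ell_a\ell_b$. Then $\ker f=V_0\cap\ell^\perp$ is a null subspace, and $\bar\gamma$ has rank $p-1$.

### 3.2 Variation of the potential

The potential depends only on the eigenvalues of $\gamma$. We define it at nearby metrics by following these eigenvalues continuously.

**Theorem 1.** *Let $\gamma$ be a regular root at the metric $g$.*

*(i) If $\ker f$ is not null, then $W$ is analytic near $g$, and $\delta W=\frac12S(\bar\gamma)_{ab}\delta g^{ab}$.*

*(ii) If $\ker f$ is null, there are analytic functions $\beta$ and $\eta$ of the metric such that $\beta=\bar\gamma$, $\eta=0$ and $\delta\eta=\ell_a\ell_b\delta g^{ab}$ at $g$. A real root exists for $\eta>0$ and not for $\eta<0$, and*

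$$
W=W(\beta)\pm Q(\beta)\sqrt\eta . \tag{6}
$$

*The potential is differentiable at $g$ if and only if $Q(\bar\gamma)=0$. Its variation is then given by the formula in (i).*

*Proof.* For each nonzero eigenvalue $\lambda$ of $\gamma$, let $\rho$ near $\lambda^2$ be the branch of $\sqrt z$ with $\rho(\lambda^2)=\lambda$. Regularity makes this choice consistent. Put $\rho=0$ near $z=0$. Put $\chi(z)=z$ near $z=0$, and $\chi=0$ near the other eigenvalues of $A$.

For all nearby metrics, $\beta=\rho(A)$ and $\chi(A)$ are real, symmetric and analytic. They act on complementary subspaces, and

$$
A=\beta^2+\chi(A).
$$

At $g$ we have $\beta=\bar\gamma$ and $\chi(A)=\gamma_0^2$. The rank of $\beta$ is locally constant, and the rank of $A$ is $p$ for every metric.

In case (i) $\beta$ has rank $p$, so $\chi(A)=0$ for all nearby metrics. Thus $W=W(\beta)$, and (4) applies.

In case (ii) $\chi(A)$ has rank one. Its only possible nonzero eigenvalue is $\eta=\mathrm{Tr}\,\chi(A)$, and (3) gives $\delta\eta=\ell_a\ell_b\delta g^{ab}$. For $\eta>0$ the tensors $\beta\pm\chi(A)/\sqrt\eta$ are real roots. For $\eta<0$ the tensor $A$ has a simple negative eigenvalue. A real root would preserve the corresponding eigenline and have an imaginary eigenvalue on it, which is impossible.

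Each $e_k$ is affine in each eigenvalue, so (6) follows. Since $\delta\eta\neq0$, there is a line $g^{ab}+t\,\delta g^{ab}$ on which $\eta=t+O(t^2)$. On this line $W$ changes by $\pm Q(\bar\gamma)\sqrt t+O(t)$, so it is not differentiable if $Q(\bar\gamma)\neq0$. If $Q(\bar\gamma)=0$, the last term of (6) is $O(|\delta g|^{3/2})$, and (4) applies again. ∎

Whenever the variation exists, the equations of motion are therefore

$$
G_{ab}=W\,g_{ab}-S_{ab},\qquad W=W(\bar\gamma),\quad S=S(\bar\gamma). \tag{7}
$$

By a *solution* we mean a smooth metric at which $W$ is differentiable and (7) holds, at every point.

The first case in (5) is the pseudoinvertible case of [8]. In the second case $\bar\gamma$ is the translated tensor of [8]. In the third case no translation can help, because it does not change the kernel of $f$. For example, let $u$ be a null coordinate of Minkowski space, and take $f=du^2$ and $\gamma=du\otimes dx+dx\otimes du$. At nearby metrics $\mathrm{Tr}\,\gamma=\pm\sqrt{g^{uu}}$, which has no derivative at $g^{uu}=0$.

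## 4 Energy conditions and the inheritance of symmetry

In this section and the next, $f$ is positive semidefinite and $\gamma$ is the principal root.

The kernel of $f$ cannot be spacelike. If it were, simultaneous diagonalization of $f$ and $g$ on its orthogonal complement would give $A$ a simple negative eigenvalue. So the kernel is timelike or null, and in both cases $V_1$ is spacelike. Thus

$$
\bar\gamma_{ab}=\sum_i\lambda_i\,x^{(i)}_ax^{(i)}_b,\qquad 
S_{ab}=\sum_is_i\,x^{(i)}_ax^{(i)}_b, \tag{8}
$$

with $\lambda_i>0$ and with orthonormal spacelike vectors $x^{(i)}$.

On a solution, $W$ is an eigenvalue of $G^a{}_b$ with a timelike eigenvector. There is only one such eigenvalue, since two timelike vectors are never orthogonal. It follows that **$g$ alone determines $W$ and $S$**. In particular, both are invariant under every local isometry of $g$.

### 4.1 The null energy condition

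For a null vector $\ell$,

$$
(Wg_{ab}-S_{ab})\,\ell^a\ell^b=-\sum_is_i\,(x^{(i)}\!\cdot\ell)^2. \tag{9}
$$

The null energy condition therefore holds for all metrics if and only if $c_1,\dots,c_p\le0$. Sufficiency is clear. For necessity, set $\lambda_2=\dots=\lambda_k=t$ and let $\lambda_j\to0$ for $j>k$. Then $\partial W/\partial\lambda_1$ becomes a polynomial in $t$ with highest term $w_kt^{k-1}$, and it must be nonpositive for large $t$.

We call the couplings *definite* if $c_1,\dots,c_p$ are not all zero and no two of them have opposite signs. Definite couplings are *pure* if $p\ge2$ and $c_1=\dots=c_{p-1}=0$.

For definite couplings the $s_i$ are nonzero and have one sign. Also $Q(\bar\gamma)\ne0$ when $\bar\gamma$ has rank $p-1$. By Theorem 1, the kernel of $f$ is then timelike on every solution.

### 4.2 The physical metric determines the reference metric

**Theorem 2.** *Let the couplings be definite and not pure. A metric $g$ is a solution for at most one $f\ge0$ of rank $p$. Hence every local isometry of $g$ preserves $f$.*

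*For pure couplings, $g$ determines $\ker f$ and the product $\lambda_1\cdots\lambda_p$, and (7) depends on $f$ only through these.*

*Proof.* We have $\ker f=\ker S$, so $g$ determines the kernel. In the pure case every $s_i$ equals $w_p\lambda_1\cdots\lambda_p=W-w_0$, which proves the last statement.

In the other case, we may change the overall sign of $W$ so that $w_k\ge0$ for $1\le k\le p$. Put $X_i=\log\lambda_i$, so that $s_i=\partial W/\partial X_i$. The Hessian of $W$ in these variables is the quadratic form

$$
\sum_{\emptyset\ne J\subset\{1,\dots,p\}}w_{|J|}\Big(\prod_{i\in J}\lambda_i\Big)\Big(\sum_{i\in J}Y_i\Big)^2. \tag{10}
$$

It is positive definite if $p=1$. If $p\ge2$, some $w_k$ with $1\le k<p$ is positive. When (10) vanishes, every sum of $k$ of the $Y_i$ vanishes. Comparing two such sums that differ in one term shows that all $Y_i$ are equal, and hence zero.

So $W$ is strictly convex in $X$, and the gradient map $X\mapsto s$ is injective. This map commutes with permutations, so $s_i=s_j$ implies $\lambda_i=\lambda_j$. Therefore $S$ determines both the eigenspaces and the eigenvalues of $\bar\gamma$, and so it determines $f=\bar\gamma^2$. ∎

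For arbitrary couplings, symmetry is inherited away from an algebraic set. Define the polynomials

$$
W_{ij}=\frac{s_i-s_j}{\lambda_i-\lambda_j},\qquad 
\Delta=\det\Big(\frac{\partial s_i}{\partial\lambda_j}\Big)\prod_is_i\prod_{i<j}W_{ij}.
$$

**Proposition.** *Wherever $\ker f$ is timelike and $\Delta\ne0$, every Killing vector of a solution preserves $f$. The polynomial $\Delta$ is not identically zero if $c_k\ne0$ for some $1\le k<p$.*

The proof is given in the Appendix.

## 5 The Birkhoff type theorem without a symmetry assumption on the reference metric

### 5.1 The possible ranks

We call a solution *symmetric* if

$$
g=h_{AB}(y)\,dy^Ady^B+r(y)^2\,q_{ij}(z)\,dz^idz^j, \tag{11}
$$

where the base $(M_2,h)$ is connected and Lorentzian, and $q$ has constant curvature $K$. This is a condition on $g$ only.

We call $f$ *projectable* if locally $f=\hat f_{IJ}(\phi)\,d\phi^Id\phi^J$ for $p$ Stückelberg fields $\phi^I$. The reference metrics of [5–8] used for black holes are of this form.

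The isotropy group $SO(n)$ acts trivially on the base and irreducibly on the tangent space of an orbit. The range of $S$ is invariant and spacelike. If it is not zero, it is a line in the base, the tangent space of the orbit, or the sum of the two. Hence

$$
\operatorname{rank}S\in\{0,\ 1,\ n,\ n+1\}. \tag{12}
$$

For definite couplings $\operatorname{rank}S=p$, so symmetric solutions can exist only for $p=1,n,n+1$.

The base components of the Einstein tensor are

$$
G_{AB}=-\frac nr D_AD_Br+\Big(\frac nr D^2r-Z\Big)h_{AB},\qquad 
Z=\frac{n(n-1)}{2r^2}\big(K-(Dr)^2\big). \tag{13}
$$

It follows that the mass function $\mu=r^{n-1}\big(K-(Dr)^2\big)$ obeys

$$
D_A\mu=\frac2n\,r^n\big(G_{AB}-G^C{}_Ch_{AB}\big)D^Br. \tag{14}
$$

The *Schwarzschild-type* metrics of [5, 6, 8] are

$$
g=-F\,d\tau^2+2\,d\tau\,dr+r^2q,\qquad 
F=K-\frac M{r^{n-1}}+m^2r^2\sum_{k=0}^n\frac{(n-1)!\,c_k}{(n+1-k)!}\Big(\frac{r_0}r\Big)^k. \tag{15}
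$$

We include among them the Einstein metrics obtained by setting $r_0=0$ and replacing $c_0$ by another constant. A metric is of *Nariai–Bertotti–Robinson* (NBR) type if $r$ is constant and $h$ has constant curvature.

### 5.2 The theorem

**Theorem 3.** *Let $f\ge0$ have rank $2\le p\le n$. No symmetry of $f$ is assumed.*

*(a) Let the couplings be definite. Then a symmetric solution requires $p=n$. It is of NBR type, or it is locally of Schwarzschild type away from isolated points of the base. Unless the couplings are pure, $f=r_0^2q$ with constant $r_0$.*

*(b) Let the couplings be arbitrary, let $f$ be projectable, and let the orbits be whole spheres of even dimension. Then, on an open dense set, every symmetric solution is locally of Schwarzschild or NBR type.*

*(c) Statement (b) is false if the orbits are $\mathbb R^n$, $\mathbb H^n$ or odd-dimensional spheres.*

*Proof.* We first show that $S$ has rank $0$ or $n$, then compute $W$, and then integrate the equations.

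*Step 1: the rank of $S$.* In case (a), (12) gives $\operatorname{rank}S=p=n$.

In case (b), suppose that $S$ has rank one at some point. By invariance, its range along the whole sphere through that point is spanned by one spacelike base vector $v$. Let $u$ be a timelike base vector orthogonal to $v$.

The bundle $(\ker f)^\perp$ is the range of $A$. It has rank $p$ and contains $v$. It contains no timelike vector, because $\ker f$ contains a causal one. Its intersection with $v^\perp$ is thus a subbundle of $\mathbb Ru\oplus TS^n$, of rank $p-1$, that does not contain $u$. This subbundle projects injectively onto a field of $(p-1)$-planes on $S^n$, with $0<p-1<n$.

No such field exists for even $n$. It would split $TS^n$ into two orientable bundles, whose Euler classes lie in vanishing cohomology groups. Their product would then be zero, whereas the Euler class of $TS^n$ is nonzero [18]. Hence $S$ has rank $0$ or $n$.

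*Step 2: the value of $W$.* On an open set where $S=0$, the metric is Einstein and $W$ is constant.

Where $S$ has rank $n$, we have $p=n$, and $\ker f$ is the tangent plane of the base. By isotropy all $s_i$ equal one nonzero function $s(y)$. Equation (7) and the Bianchi identity give

$$
G_{AB}=Wh_{AB},\qquad D_AW+\frac{ns}r\,D_Ar=0. \tag{16}
$$

Put

$$
P(\lambda)=\sum_{k=0}^nw_k\binom nk\lambda^k .
$$

In case (a), Theorem 2 shows that all $\lambda_i$ equal one function $\lambda(y)$, unless the couplings are pure. For pure couplings we define $\lambda(y)=(\lambda_1\cdots\lambda_n)^{1/n}$. Either way $W=P(\lambda)$ and $ns=\lambda P'(\lambda)\neq0$. Then (16) says that $\lambda r$ is a constant $r_0$. This also proves the statement about $f$.

In case (b), projectability gives $f=f_{ij}(z)\,dz^idz^j$, so $\lambda_i=a_i(z)/r$. Where $r$ is locally constant, $W$ and $s$ depend on $z$ alone and also on $y$ alone, so they are constant.

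Where $Dr\ne0$, we may compare powers of $r$. Since $W$ does not depend on $z$, each $w_ke_k(a)$ is constant. The equation $s_i=s_j$ gives, for every $k$,

$$
w_k\,(a_i-a_j)\,e_{k-1}\big(\{a_l\}_{l\ne i,j}\big)=0 .
$$

If $w_k\ne0$ for some $1\le k<n$, all the $a_i$ equal one constant $r_0$. Otherwise only $e_n(a)$ enters $W$, and it is a constant $r_0^n$. In both cases $W=P(r_0/r)$.

*Step 3: integration.* In all cases $G_{AB}=Wh_{AB}$, so $D_AD_Br$ is proportional to $h_{AB}$ by (13). As in [8], $\epsilon^{AB}D_Br$ is then a Killing vector of the base. It either vanishes identically or has isolated zeros.

Where $Dr\ne0$, choose a null coordinate $\tau$ whose level curves are parametrized by $r$. Then $h=-F\,d\tau^2+2B\,d\tau\,dr$. The equation $D_rD_rr=0$ reads $\partial_rB=0$, so we may set $B=1$, and then $F=(Dr)^2$. Equation (14) becomes $d\mu=-\frac2nr^nW\,dr$, and its integral is (15).

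Where $r$ is locally constant, $W$ and $s$ are constant. The orbit components of (7) read

$$
-\frac12\,{}^{(2)}\!R-\frac{(n-1)(n-2)K}{2r^2}=W-s, \tag{17}
$$

so $h$ has constant curvature. This proves (a) and (b).

*Step 4: counterexamples.* Each space in (c) has a nowhere vanishing Killing vector: a translation, a horospherical translation, or the Hopf field. Let $\zeta$ be the unit one-form along it. Take $W=W_0+\prod_{i=1}^n(\lambda_i-1)$, which is of the form (1), and take

$$
g=dx^2-N(x)^2dt^2+r(x)^2q,\qquad f=dx^2+\lambda(x)^2r(x)^2\,(q-\zeta\otimes\zeta).
$$

The kernel of $f$ is spanned by $\partial_t$ and the Killing vector, and both preserve $f$. So $f$ is projectable of rank $n$.

The nonzero eigenvalues of $\gamma$ are $(1,\lambda,\dots,\lambda)$. Hence $W=W_0$ and $s_1=(\lambda-1)^{n-1}$, while the other $s_i$ vanish. The equations of motion are

$$
G^t{}_t=W_0,\qquad G^i{}_j=W_0\,\delta^i_j,\qquad G^x{}_x=W_0-(\lambda-1)^{n-1}.
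$$

The first two can be solved for $r''$ and $N''$, so they have local solutions for arbitrary initial data with $r,N>0$. Since $G^x{}_x=nN'r'/(Nr)-Z$, we can choose the data so that $G^x{}_x<W_0$. The third equation then defines $\lambda(x)>1$.

The eigenvalues of $G^a{}_b$ have multiplicities $n+1$ and $1$. For Schwarzschild and NBR types the multiplicities are $2$ and $n$, or all eigenvalues coincide. ∎

In particular, the Birkhoff theorem holds in four-dimensional spherical symmetry for all couplings and every projectable $f\ge0$ of rank two.

## 6 Solutions with a reference metric of rank $n+1$ or $1$

### 6.1 The reduced equations

An invariant $f$ has the form $f_{AB}(y)\,dy^Ady^B+a(y)^2q$. Suppose that it is projectable, has rank $n+1$ or $1$, and has a non-null kernel. Then locally

$$
f=\epsilon\,d\psi^2+a(\psi)^2q,\qquad \epsilon=\pm1, \tag{18}
$$

where $\psi$ is a function on the base. In rank $n+1$ we have $a>0$, and in rank one $a\equiv0$. The semidefinite case is $\epsilon=1$, but the calculation works for both signs.

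For projectable $f\ge0$ and definite couplings, the form (18) involves no loss of generality. If the couplings are not pure, this is Theorem 2. If they are pure, the volume form of $f$ is invariant and closed, so it equals $b(\psi)\,d\psi\wedge\mathrm{vol}_q$. We may then replace $f$ by $b^2d\psi^2+q$ without changing (7). For other couplings the Proposition gives (18) wherever $\Delta\neq0$ and the kernel is timelike.

A real root requires $(D\psi)^2=\epsilon\nu^2$ with $\nu>0$. Choose an orthogonal frame $u,v$ on the base with $v\cdot v=-u\cdot u=\epsilon$, $u(\psi)=0$ and $v(\psi)=\nu$. Define $U,\Gamma,\alpha,\omega$ by

$$
U=u(r),\qquad \Gamma=v(r),\qquad D_vu=\alpha v,\qquad D_uv=\omega u .
$$

Then $(Dr)^2=\epsilon(\Gamma^2-U^2)$ and $[u,v]=\omega u-\alpha v$. Applying the commutator to $\psi$ gives $u(\nu)=-\alpha\nu$.

The principal $\bar\gamma$ has eigenvalue $0$ on $u$, eigenvalue $\nu$ on $v$, and eigenvalue $\lambda=a/r$ on the orbit. Hence $W=P(\lambda)+\nu Q(\lambda)$, where now $Q(\lambda)=\sum_{k=0}^nw_{k+1}\binom nk\lambda^k$. The eigenvalues of the right side of (7) are

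$$
E_u=P+\nu Q,\qquad E_v=P,\qquad E_\perp=P+\nu Q-\frac\lambda n\,(P'+\nu Q'). \tag{19}
$$

The integration rests on the fact that $P$ and $Q$ come from a single polynomial:

$$
\Phi(r,a)=\frac1{n+1}\sum_{k=0}^{n+1}w_k\binom{n+1}k a^kr^{n+1-k},\qquad \Phi_r=r^nP,\qquad \Phi_a=r^nQ. \tag{20}
$$

We assume that $\Phi_a$ does not vanish identically in $r$. Otherwise the theory is Einstein gravity with a cosmological constant.

By (13), the base components of (7) are

$$
u(\Gamma)-\omega U=v(U)-\alpha\Gamma=0, \tag{21}
$$

$$
\epsilon\big(\omega\Gamma-u(U)\big)=\frac rn\,(Z+P), \tag{22}
$$

$$
\epsilon\big(v(\Gamma)-\alpha U\big)=\frac rn\,(Z+P+\nu Q). \tag{23}
$$

The two expressions in (21) are equal identically.

Using (19) and (20), the divergence of the right side of (7) has the components

$$
u(E_u)+\alpha(E_u-E_v)+\frac{nU}r(E_u-E_\perp)=0, \tag{24}
$$

$$
v(E_v)+\omega(E_v-E_u)+\frac{n\Gamma}r(E_v-E_\perp)=\frac{\nu}{r^n}\big[\Phi_{ar}(a'-\Gamma)-\omega\Phi_a\big]. \tag{25}
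$$

Both are identities, and (24) follows from $u(\nu)=-\alpha\nu$ and $u(\lambda)=-\lambda U/r$.

Suppose that (21)–(23) hold. By the Bianchi identity, the orbit components of (7) are then automatic where $U\ne0$. Where $\Gamma\neq0$, they are equivalent to the vanishing of (25).

### 6.2 The general solution

For a function $\mathcal M(\psi)$ we put

$$
F(r,\psi)=K-r^{1-n}\Big(\mathcal M(\psi)-\frac2n\Phi\big(r,a(\psi)\big)\Big). \tag{26}
$$

Subscripts $r$ and $\psi$ denote partial derivatives in these two variables.

**Theorem 4.** *Let $f$ be given by (18), with arbitrary couplings. On an open dense set, every symmetric solution belongs locally to one of the following three families. Every member of these families is a solution.*

*(I) The dynamical family is*

$$
g=\epsilon\Big[L^2d\psi^2-\frac{(dr-\Gamma L\,d\psi)^2}{U^2}\Big]+r^2q, \tag{27}
$$

$$
\Gamma=a'-\frac{n\mathcal M'}{2\Phi_a},\qquad U^2=\Gamma^2-\epsilon F,\qquad 
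L=U\Big[T(\psi)+\int^r\frac{\Gamma_\psi-\epsilon rQ/n}{U^3}\,dr\Big]. \tag{28}
$$

*The functions $\mathcal M(\psi)$ and $T(\psi)$ are arbitrary. The solution is defined where $\Phi_a\ne0$, $U^2>0$ and $L>0$.*

*(II) The Killing family has $h=\epsilon(dx^2-N^2dt^2)$, where $r$, $\psi$ and $N$ depend only on $x$. With $d\psi/dx>0$, $\Gamma=dr/dx\ne0$ and $\omega=d\log N/dx$, these functions obey*

$$
\mathcal M'=\frac2n\Phi_a(a'-\Gamma),\qquad \Gamma^2=\epsilon F,\qquad 
\omega\Gamma=\frac\epsilon2F_r,\qquad \omega\Phi_a=\Phi_{ar}(a'-\Gamma). \tag{29}
$$

*(III) The product family has constant $r$ and $a$, with $Q(a/r)=0$ and $Z+P=0$. The metric $h$ is subject only to (17), with $E_\perp$ on the right side. This family is empty for definite couplings.*

*Proof.* On a solution, (14) gives

$$
u(\mu)=-\frac2n\Phi_rU,\qquad v(\mu)=-\frac2n(\Phi_r+\nu\Phi_a)\Gamma .
$$

Hence $\mathcal M:=\mu+2\Phi/n$ satisfies

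$$
u(\mathcal M)=0,\qquad v(\mathcal M)=\frac2n\,\nu\,\Phi_a(a'-\Gamma).
$$

So $\mathcal M$ is a function of $\psi$, the first equation of (29) holds, and $(Dr)^2=F$. From (26) and that equation we obtain

$$
F_r=\frac{2r}n(Z+P),\qquad F_\psi=\frac2n\,rQ\,\Gamma. \tag{30}
$$

*The case $U\ne0$.* We can use $(\psi,r)$ as coordinates. Since $\Phi_a$ is a nonzero polynomial in $r$, it is nonzero on a dense subset. This gives the first two formulas in (28).

Put $L=1/\nu$. Then $u=U\partial_r$, $v=L^{-1}\partial_\psi+\Gamma\partial_r$ and $\alpha=UL_r/L$, and the metric is (27). Substituting $UU_r=\Gamma\Gamma_r-\epsilon F_r/2$ and (30) into (23) gives

$$
U^2L_r-UU_rL=\Gamma_\psi-\frac{\epsilon rQ}n . \tag{31}
$$

The left side is $U^3\partial_r(L/U)$, so $L$ is given by (28).

Conversely, define $g$ by (27) and (28). Then $(Dr)^2=F$, and (30) and (31) hold. Reversing the last step gives (23). Moreover,

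$$
UU_\psi=\Gamma\Big(\Gamma_\psi-\frac{\epsilon rQ}n\Big)=\Gamma\,\big(U^2L_r-UU_rL\big).
$$

After division by $UL$ this reads $v(U)=\alpha\Gamma$, which is (21). The $u$-component of (14) now gives (22), because $U\ne0$. The orbit equations follow from (24).

*The case $U\equiv0$, $\Gamma\neq0$.* Now $r=r(\psi)$, and (21) gives $\alpha=0$. So $\nu$ and $\Gamma$ depend only on $\psi$, and by (22) so does $\omega$. Define $x$ and $N$ by $dx=d\psi/\nu$ and $d\log N=\omega\,dx$. Then $Nu$ and $v$ commute, and $h$ has the stated form. The last three equations in (29) are $(Dr)^2=F$, equation (22), and the vanishing of (25).

Conversely, (29) implies (21) and (22) directly. It implies (23) through the $v$-component of (14), and the orbit equations through (25).

*The case $U\equiv\Gamma\equiv0$.* Equations (22) and (23) reduce to $Z+P=0$ and $Q(a/r)=0$, and the latter forces $a$ to be constant. Only the orbit equation remains. For definite couplings $Q$ has no zeros. ∎

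### 6.3 Failure of the Birkhoff theorem and uniqueness of black holes

A Killing vector tangent to the base must preserve both $r$ and $\mu$. In family (I) we have $\mu_\psi=-\frac2n\Phi_a\Gamma$, so $r$ and $\mu$ are independent wherever $\Gamma\ne0$. There is then no such Killing vector. At any point with $\Phi_a\neq0$ we can choose $\mathcal M'$ so that $\Gamma\neq0$ and $U^2>0$, and then choose $T$ so that $L>0$. **The Birkhoff theorem therefore fails for every reference metric (18) with a nontrivial mass term.**

A simple subfamily has $\epsilon=1$, constant $\mathcal M$, and $a'\neq0$. Then $\Gamma=a'$, and (21) gives $\omega=0$, so

$$
g=-dt^2+\Big(\frac{\partial_\psi r}{a'}\Big)^2d\psi^2+r^2q,\qquad (\partial_tr)^2=a'^2-F .
$$

For example, take the flat reference metric $K=1$, $a=\psi$, with $\mathcal M=0$. Let the only nonzero coupling be $w_1=-nb^2/2$. Then

$$
r=\tfrac14b^2\,\psi\,\big(t-t_0(\psi)\big)^2 \tag{32}
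$$

is a vacuum solution for any function $t_0$, wherever $\partial_\psi r>0$. If $t_0$ is smooth and even, the centre $\psi=0$ is regular for $t>t_0(0)$. So a regular centre does not restore the Birkhoff theorem.

A horizon does restore it. By a *non-expanding horizon* of (11) we mean a null curve in the base along which $r$ is constant.

**Corollary.** *Let $f\ge0$ be any degenerate reference metric of constant nonzero rank, and let the couplings be definite. If a symmetric solution has a non-expanding horizon, then $f$ has rank $n$ and the solution is of Schwarzschild or NBR type.*

*Proof.* A null curve in two dimensions is a geodesic. Let $\ell$ be its affinely parametrized tangent. Then $\ell^A\ell^BD_AD_Br=0$, so $G_{ab}\ell^a\ell^b=0$ by (13). Since all $s_i$ have one sign, (9) shows that $\ell$ is orthogonal to the range of $S$.

If $p=1$ or $p=n+1$, this range contains a spacelike base vector, which cannot be orthogonal to a null base vector. Hence $p=n$ by (12), and Theorem 3(a) applies. ∎

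The corollary assumes neither symmetry nor projectability of $f$.

## 7 Conclusion and Discussion

For regular roots, the first variation of the dRGT action is controlled by the kernel of the reference metric. If the kernel is not null, the equations of motion are the usual ones, evaluated on the core of the square root tensor. If it is null, the potential has a square root singularity unless $Q(\bar\gamma)=0$.

For projectable $f\ge0$ and definite couplings, which include all couplings that obey the null energy condition identically, the symmetric solutions are classified in every rank:

| Rank of $f$ | Symmetric solutions |
|---|---|
| $2,\dots,n-1$ | none |
| $n$ | Schwarzschild or NBR type |
| $1$ or $n+1$ | families (I) and (II), with no non-expanding horizon |

The choice $f=r_0^2q$ made in [5, 6, 8] is thus forced by the existence of a symmetric black hole, up to the ambiguity of the pure case. For couplings of mixed sign the rank-$n$ theorem depends on the topology of the orbits. It holds on even-dimensional spheres and fails on the other simply connected spaces of constant curvature.

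Several cases remain open. In rank $n+1$ we have not classified the solutions with non-projectable $f$, or those with non-invariant $f$ on the locus $\Delta=0$. Indefinite reference metrics are covered by Theorem 1, but their symmetric solutions have been found here only for the form (18). We have also not studied the stability of families (I) and (II).

## Appendix: The proof of the proposition

Let $\xi$ be a Killing vector. Since $g$ determines $S$, we have $\dot S:=\mathcal L_\xi S=0$.

The kernel of $f$ is timelike, so $\bar\gamma=\rho(A)$ is a smooth tensor field of rank $p$. Put $\dot\gamma=\mathcal L_\xi\bar\gamma$, which is a symmetric tensor. At a given point, complete the $x^{(i)}$ of (8) to an orthonormal frame, and label the kernel directions by $I,J$. Because the rank is constant, $\dot\gamma_{IJ}=0$.

When the $\lambda_i$ are distinct, first-order perturbation theory gives

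$$
\dot S_{ii}=\sum_j\frac{\partial s_i}{\partial\lambda_j}\,\dot\gamma_{jj},\qquad 
\dot S_{ij}=W_{ij}\,\dot\gamma_{ij}\quad(i\ne j),\qquad 
\dot S_{iI}=\frac{s_i}{\lambda_i}\,\dot\gamma_{iI}.
$$

By (2), both sides of each equation are polynomials in the $\lambda_i$. The equations therefore also hold when some eigenvalues coincide. If $\Delta\ne0$, they imply $\dot\gamma=0$. Since $f=\bar\gamma^2$, we obtain $\mathcal L_\xi f=0$.

For the second statement, let $k\ge1$ be the smallest index with $w_k\ne0$, so that $k<p$. The homogeneous part of $\Delta$ of lowest degree is the polynomial $\Delta$ of the potential $w_ke_k$. At positive $\lambda_i$ its determinant factor is nonzero by (10). Its other factors are the $s_i$ and

$$
W_{ij}=w_k\,e_{k-1}\big(\{\lambda_l\}_{l\ne i,j}\big),
$$

which are nonzero as well. Hence $\Delta$ is not identically zero. ∎
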